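\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NW}{\mathit{NW}}
\newcommand{\rt}{\operatorname{root}}

\title{Sharp EFX Guarantees through the Asymptotics\\ of the Rainbow Cycle Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among $n$ agents with additive valuations. It is open whether an allocation that is envy-free up to any good (EFX) always exists. A standard relaxation asks for a $(1-\eps)$-EFX allocation with few unallocated goods. Chaudhury, Garg, Mehlhorn, Mehta and Misra reduced this problem to bounding the \emph{rainbow cycle number} $R(d)$, and obtained $O((n/\eps)^{4/5})$ unallocated goods. The best bounds so far, due to Sivashankar, are $R(d)<ed$ and $O(\sqrt{n/\eps})$ unallocated goods, the latter by a randomized algorithm.

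We prove that $R(d)=d+O(d^{0.99})$, which confirms the conjecture $R(d)=d$ asymptotically. We also give a deterministic polynomial-time algorithm that finds a $(1-\eps)$-EFX allocation with at most $(1+o(1))\sqrt{n/\eps}$ unallocated goods. Like its predecessors, the algorithm can start from any partial $(1-\eps)$-EFX allocation and makes no agent worse off. We show that among all procedures with this property our bound is optimal, including the leading constant, as $\eps\to0$ and $\eps n\to\infty$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fair division asks how to share resources among people who value them differently, as in the settlement of an estate or the assignment of shared equipment. When the resources cannot be split, envy may be unavoidable, and the question is how closely its absence can be approached.

\paragraph{Discrete Fair Division.}
An instance has agents $[n]$, a set $M$ of $m$ indivisible goods, and a nonnegative additive valuation $v_i$ for each agent $i$. A \emph{partial allocation} $X=\langle X_1,\dots,X_n\rangle$ consists of disjoint subsets of $M$. The goods in no bundle form the \emph{pool} $P$, and $X$ is \emph{complete} if $P=\emptyset$.

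\paragraph{EFX Allocations.}
For $\eps\ge0$, an allocation $X$ is \emph{$(1-\eps)$-EFX} if
\[
v_i(X_i)\ge(1-\eps)\,v_i(X_j\setminus\{g\})\qquad\text{for all agents $i,j$ and all $g\in X_j$.}
\]
The case $\eps=0$ is envy-freeness up to any good, or EFX~\cite{CKMPSW}. Complete EFX allocations exist for three agents~\cite{CGM}, and the question is open for four or more. Two relaxations have been studied most.
\begin{itemize}
\item \textbf{Approximation.} Complete $0.618$-EFX allocations exist~\cite{AMN}, and this factor has recently been improved~\cite{HV}.
\item \textbf{Unallocated goods.} Exact EFX can be achieved with at most $n-1$ goods in the pool~\cite{CKMS}, and in fact with at most $n-2$~\cite{BCFF,Mahara}.
\end{itemize}
Chaudhury, Garg, Mehlhorn, Mehta and Misra~\cite{CGMMM} combined the two. They showed that $(1-\eps)$-EFX can be achieved with a pool of sublinear size. Table~\ref{tab:history} lists the later improvements. Our first result is the following.

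\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
& Bound on $R(d)$ & Unallocated goods\\
\midrule
Chaudhury et al.~\cite{CGMMM} & $d^4+d$ & $64(n/\eps)^{4/5}$\\
Berendsohn et al.~\cite{BBK} & $d^{2+o(1)}$ & $(n/\eps)^{2/3+o(1)}$\\
Akrami et al.~\cite{AACGMM}, Chashm Jahan et al.~\cite{JSSS} & $O(d\log d)$ & $O\bigl(\sqrt{(n/\eps)\log(n/\eps)}\bigr)$\\
Sivashankar~\cite{Siv} & $ed$ & $O(\sqrt{n/\eps})$, randomized\\
This paper & $d+O(d^{0.99})$ & $(1+o(1))\sqrt{n/\eps}$, deterministic\\
\bottomrule
\end{tabular}
\caption{Upper bounds on $R(d)$ and on the pool of a $(1-\eps)$-EFX allocation.}
\label{tab:history}
\end{table}

\begin{theorem}\label{thm:efx}
Let $\eps\in(0,1/2]$, and let $X^0$ be any partial $(1-\eps)$-EFX allocation, for example the empty one.
\begin{enumerate}
\item[(a)] A deterministic algorithm, running in time polynomial in the input size and $1/\eps$, finds a $(1-\eps)$-EFX allocation $X$ with $v_i(X_i)\ge v_i(X^0_i)$ for all $i$ and
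\[
|P|\le(1+o(1))\sqrt{n/\eps}.
\]
The $o(1)$ term tends to zero as $n/\eps\to\infty$.
\item[(b)] Let $q=\lceil1/\eps\rceil-2$. There exists a $(1-\eps)$-EFX allocation $X$ with $v_i(X_i)\ge v_i(X^0_i)$ for all $i$ and
\[
|P|\le\sqrt{qn}+O\bigl((qn)^{0.495}\bigr).
\]
\end{enumerate}
\end{theorem}

The bound proved in~\cite{Siv} is $2n/(\eps d)+\lceil ed\rceil$ for any $d$. For the best $d$ this is about $4.66\sqrt{n/\eps}$, and derandomizing the algorithm is left open there. Theorem~\ref{thm:efx} thus improves the leading constant and removes the randomness. It does not improve the order of magnitude. Our second result shows that no theorem of this form can do so, and that the constant cannot be lowered further.

\begin{theorem}\label{thm:barrier}
Let $\eps\in(0,1/2)$ and $q=\lceil1/\eps\rceil-2$. For every $n$ there is an instance with $n$ agents and a partial EFX allocation $X^0$ with the following property. Every $(1-\eps)$-EFX allocation $X$ with $v_i(X_i)\ge v_i(X_i^0)$ for all $i$ leaves at least $\sqrt{qn}-2q$ goods unallocated.
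\end{theorem}

So Theorem~\ref{thm:efx}(b) is asymptotically tight whenever $\eps n\to\infty$, and Theorem~\ref{thm:efx}(a) is asymptotically tight if also $\eps\to0$.

All the upper bounds in Table~\ref{tab:history} come from the following extremal problem, posed in~\cite{CGMMM}.

\begin{definition}
A $k$-partite digraph is \emph{admissible} if its parts are nonempty and every vertex has an in-neighbor in each part other than its own. A path or cycle is \emph{rainbow} if it has at most one vertex in each part. The \emph{rainbow cycle number} $R(d)$ is the largest $k$ for which some admissible $k$-partite digraph with parts of size at most $d$ has no rainbow cycle.
\end{definition}

A construction in~\cite{CGMMM} gives $R(d)\ge d$, and Berendsohn, Boyadzhiyska and Kozma~\cite{BBK} conjectured that $R(d)=d$. Our main technical result proves this up to a lower-order term. It bounds the total number of vertices, with no assumption on the sizes of individual parts.

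\begin{theorem}\label{thm:rainbow}
\leavevmode
\begin{enumerate}
\item[(a)] Every admissible $k$-partite digraph without a rainbow cycle has at least $k^2-O(k^{1.99})$ vertices. Consequently,
\[
d\le R(d)\le d+O(d^{0.99}).
\]
\item[(b)] There are a function $\varphi(k)\to0$ and a deterministic polynomial-time algorithm that finds a rainbow cycle in every admissible $k$-partite digraph with at most $(1-\varphi(k))k^2$ vertices.
\end{enumerate}
\end{theorem}

We do not prove the exact conjecture $R(d)=d$. At the end of Section~\ref{sec:rainbow} we show that it cannot follow from a bound on the number of vertices alone. We have not optimized the exponent $0.99$, and for small $d$ the bound of~\cite{Siv} remains the better one.

\subsection{Allocations with high Nash welfare}

The Nash welfare of $X$ is $\NW(X)=(\prod_i v_i(X_i))^{1/n}$. Since no agent loses value in Theorem~\ref{thm:efx}, the output inherits the welfare of $X^0$. With known starting allocations, this gives the pool size of Theorem~\ref{thm:efx}(a) together with a $2.9$-approximation of the maximum Nash welfare, in polynomial time (Corollary~\ref{cor:nash}).

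\subsection{Further Related Work}

The equality $R(d)=d$ is known for $d\le4$~\cite{JSSS,KS}. When the edges from each part to each other part form a perfect matching, the best previous upper bound was $2d-4$ for $d\ge4$~\cite{JSSS}. Theorem~\ref{thm:rainbow} improves this for large $d$ as well. A still more special case concerns zero-sum cycles in group-labeled complete digraphs. There the exact bound has been proved for groups of odd order and announced for all finite groups~\cite{CGHS}.

That a partial EFX allocation need not be Pareto-dominated by a complete one was shown in~\cite{CGM}, and~\cite{CGMMM} gives a related example for lexicographic improvement. Sivashankar~\cite{Siv} observed that the estimate of~\cite{CGMMM} cannot give $o(\sqrt{n/\eps})$, whatever the value of $R(d)$. Theorem~\ref{thm:barrier} is a lower bound on the allocations themselves, so it applies to every choice of update rules that preserves utilities. Beyond additive valuations, complete EFX allocations need not exist~\cite{NoEFX}.

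\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:tech} outlines the proofs and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:reduction} derives Theorem~\ref{thm:efx} from Theorem~\ref{thm:rainbow}, which is proved in Section~\ref{sec:rainbow}. Section~\ref{sec:nash} treats Nash welfare, and Section~\ref{sec:limits} proves Theorem~\ref{thm:barrier}.

\section{Our Techniques}\label{sec:tech}

\paragraph{From unallocated goods to the number of vertices.}
We use the group champion graph of~\cite{CGMMM}. It has one part for each unallocated good, and a rainbow cycle in it yields a better allocation. Earlier analyses discard the goods with large parts and apply $R(d)$ to the rest. We keep all parts and show that together they have fewer than $n/\eps$ vertices. The packing inequality of~\cite{Siv} would turn this count into $|P|\le\sqrt{en/\eps}$. Theorem~\ref{thm:rainbow} removes the factor $\sqrt e$.

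\paragraph{Growth of rainbow paths.}
Reverse all edges, so that every vertex has an out-neighbor in each other part. Fix a vertex $x$ and $\ell$ other parts. Each ordering of these parts is followed by a rainbow path from $x$. Suppose that the union of these paths is acyclic. Listing its vertices in topological order and recording their parts gives a sequence that contains all $\ell!$ permutations as subsequences. By a theorem of Kleitman and Kwiatkowski~\cite{KK}, such a sequence has length at least $(1-o(1))\ell^2$. This is the source of the sharp constant.

The union need not be acyclic, since only rainbow cycles are excluded. We overcome this by choosing the parts at random from a much larger supply. If different samples keep reaching new vertices, then growth is fast for that reason. Otherwise the paths are almost always confined to a few vertices in each part, and these vertices have an order in which almost no edge points backward. In both cases, $T$ random parts contain at least $(1-o(1))T^2$ vertices reachable from $x$, in expectation.

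\paragraph{Contraction.}
By averaging over $x$, some vertex $w$ in a set of $T$ parts is reachable through these parts from very many vertices. We delete the $T$ parts and merge those vertices into copies of $w$. This creates no rainbow cycle, and it lowers the average part size by at least $(1-o(1))T$. Induction finishes the proof.

The idea of bounding $R(d)$ through the number of vertices reachable by rainbow paths is due to Chashm Jahan et al.~\cite{JSSS}, whose estimate was improved to $(1/e-o(1))T^2$ in~\cite{Siv}. The contraction is modeled on the work of Chv\'atal and Szemer\'edi on short directed cycles~\cite{CS}. The proof of Lemma~\ref{lem:order} adapts the random choice of one vertex per part from~\cite{AACGMM}.

\section{Preliminaries and Tools}\label{sec:prelim}

Fix $\eps\in(0,1/2]$ and a partial allocation $X$. Agent $i$ \emph{envies} a set $S$ of goods if $v_i(X_i)<v_i(S)$, and \emph{heavily envies} it if $v_i(X_i)<(1-\eps)v_i(S)$. A set is \emph{safe} if nobody heavily envies a proper subset of it. Thus $X$ is $(1-\eps)$-EFX exactly when all its bundles are safe. A safe set stays safe when utilities increase. An inclusion-minimal heavily envied set is safe, and one can be found inside any heavily envied set by removing goods one at a time.

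The \emph{envy graph} $E_X$ has an edge from $i$ to $j$ if $i$ envies $X_j$. By rotating bundles along cycles, one can make $E_X$ acyclic in polynomial time, without changing the bundles or lowering any utility~\cite{LMMS}. When $E_X$ is acyclic, we fix one in-neighbor of every non-source as its parent. This partitions the agents into trees rooted at the sources. Let $\rt(i)$ be the root of the tree containing $i$.

\paragraph{Update rules.}
The following rules are from~\cite{CKMS,CGMMM}. Let $X$ be $(1-\eps)$-EFX with $E_X$ acyclic.
\begin{itemize}
\item[$U_1$:] If $X_s\cup\{g\}$ is safe for a source $s$ and a good $g\in P$, add $g$ to $X_s$.
\item[$U_2$:] If $P$ is heavily envied, give a minimal heavily envied subset of $P$ to an agent who heavily envies it. Her old bundle returns to the pool.
\item[$U_2'$:] The same as $U_2$, with envy in place of heavy envy throughout.
\item[$U_3$:] Let $s_1,\dots,s_p$ be distinct sources and $g_1,\dots,g_p\in P$ distinct goods, where $p\ge1$ and indices are taken modulo $p$. Suppose that for each $i$ a safe set $Z_i\subseteq X_{s_i}\cup\{g_i\}$ is heavily envied by an agent $c_i$ with $\rt(c_i)=s_{i+1}$. Give $Z_i$ to $c_i$, and give every other agent on the tree path from $s_{i+1}$ to $c_i$ the bundle of her successor on that path. Unused goods return to the pool.
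\end{itemize}

\begin{lemma}\label{lem:rules}
Each rule produces a $(1-\eps)$-EFX allocation and lowers no utility. Rule $U_1$ shrinks the pool, and $U_2'$ strictly raises some utility. Under $U_2$ and $U_3$, some agent receives a set that she heavily envied.
\end{lemma}

\begin{proof}
The paths in $U_3$ lie in different trees, and every $s_i$ gives up her bundle. Hence the new bundles are disjoint. Under every rule, an agent whose bundle changes receives a superset of it or a set that she envied. Every new bundle was safe before the update, so it is safe afterwards. The remaining statements are immediate.
\end{proof}

\paragraph{Sequences containing all permutations.}
We use the following theorem with $\gamma=1/20$.

\begin{theorem}[Kleitman and Kwiatkowski~\cite{KK}]\label{thm:KK}
For every $\gamma>0$ there is a constant $C_\gamma$ with the following property. If a sequence over an alphabet of size $\ell$ contains every permutation of the alphabet as a (not necessarily contiguous) subsequence, then its length is at least $\ell^2-C_\gamma\ell^{7/4+\gamma}$.
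\end{theorem}

\section{Relating the Number of Unallocated Goods to the Number of Vertices}\label{sec:reduction}

In this section we derive Theorem~\ref{thm:efx} from Theorem~\ref{thm:rainbow}. Let $X$ be $(1-\eps)$-EFX, and assume that
\begin{equation}\tag{$*$}
\text{$E_X$ is acyclic, $P\neq\emptyset$, and $U_1$ does not apply.}
\end{equation}
Then $X_s\cup\{g\}$ is unsafe for every source $s$ and every $g\in P$. Fix a minimal heavily envied subset $Z(s,g)$ of it, and an agent $c(s,g)$ who heavily envies $Z(s,g)$. Call a good $g$ \emph{valuable} to agent $i$ if $(1-\eps)v_i(g)>\eps v_i(X_i)$.

\begin{observation}\label{obs:valuable}
The good $g$ is valuable to $c(s,g)$.
\end{observation}

\begin{proof}
Let $c=c(s,g)$. Since $s$ is a source, $v_c(X_s)\le v_c(X_c)$. Therefore $v_c(X_c)<(1-\eps)(v_c(X_c)+v_c(g))$, which is the claim.
\end{proof}

\paragraph{Group champion graph.}
The digraph $G_X$ has, for each $g\in P$, the part
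\[
V_g=\{(g,\rt(i)) : g\text{ is valuable to }i\}.
\]
For each vertex $(h,s)$ and each $g\in P\setminus\{h\}$, it has an edge from $(g,\rt(c(s,g)))$ to $(h,s)$. By Observation~\ref{obs:valuable}, these edges are well defined and all parts are nonempty. So $G_X$ is admissible.

\begin{lemma}\label{lem:cycle}
Given a rainbow cycle in $G_X$, we can apply $U_3$.
\end{lemma}

\begin{proof}
Traverse the cycle backward as $(g_1,s_1),\dots,(g_p,s_p)$, with indices modulo $p$. The goods are distinct, and $s_{i+1}=\rt(c(s_i,g_{i+1}))$ for every $i$. Choose $i<j\le i+p$ with $s_i=s_j$ and $j-i$ minimum. Then $s_i,\dots,s_{j-1}$ are distinct. Rule $U_3$ applies to these sources, with the sets $Z(s_a,g_{a+1})$ and the agents $c(s_a,g_{a+1})$ for $i\le a<j$.
\end{proof}

\begin{lemma}\label{lem:count}
If $U_2$ does not apply, then $G_X$ has fewer than $n/\eps$ vertices. If $U_2'$ does not apply, then $G_X$ has at most $qn$ vertices, where $q=\lceil1/\eps\rceil-2$.
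\end{lemma}

\begin{proof}
Let $n_i$ be the number of goods in $P$ that are valuable to $i$. The graph has at most $\sum_i n_i$ vertices. If $n_i\ge1$, then $n_i\eps\,v_i(X_i)<(1-\eps)v_i(P)$. If $U_2$ does not apply, the right side is at most $v_i(X_i)$. This forces $v_i(X_i)>0$ and $n_i<1/\eps$. If $U_2'$ does not apply, the right side is at most $(1-\eps)v_i(X_i)$. This gives $n_i<1/\eps-1$, that is, $n_i\le q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efx}]
(a) Start from $X^0$ and repeat the following while $P\ne\emptyset$. Make $E_X$ acyclic, and apply $U_1$ or $U_2$ if possible. If neither applies, build $G_X$ and let $k=|P|$. If $G_X$ has at most $(1-\varphi(k))k^2$ vertices, find a rainbow cycle by Theorem~\ref{thm:rainbow}(b) and apply $U_3$. Otherwise stop.

By Lemma~\ref{lem:rules}, the allocation stays $(1-\eps)$-EFX and no utility decreases. At the end, either $P=\emptyset$ or, by Lemma~\ref{lem:count}, $(1-\varphi(k))k^2<n/\eps$. Hence $|P|\le(1+o(1))\sqrt{n/\eps}$.

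For the running time, scale the values to integers and let $\Lambda=\max\{1,\max_iv_i(M)\}$. Each application of $U_2$ or $U_3$ raises some utility from zero to a positive integer, or multiplies it by more than $1/(1-\eps)$. So there are at most $n(1+\eps^{-1}\ln\Lambda)$ such applications. Rule $U_1$ is applied at most $m$ times in a row, and every iteration takes polynomial time.

(b) Use $U_2'$ in place of $U_2$, and apply $U_3$ whenever $G_X$ has a rainbow cycle. No utility ever decreases, and each update raises some utility or shrinks the pool. So the process stops. If then $k=|P|\ge1$, Theorem~\ref{thm:rainbow}(a) and Lemma~\ref{lem:count} give $qn\ge1$ and $k^2-O(k^{1.99})\le qn$. Thus $k=O(\sqrt{qn})$, so $k^2\le qn+O((qn)^{0.995})$, and the bound follows.
\end{proof}

\section{Bounds on the Rainbow Cycle Number}\label{sec:rainbow}

We now prove Theorem~\ref{thm:rainbow}. Given an admissible $k$-partite digraph, reverse its edges, and keep exactly one edge from each vertex to each other part. We call the result a \emph{$k$-system}. It suffices to find rainbow cycles in systems.

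For a set $F$ of indices, write $V_F=\bigcup_{i\in F}V_i$. For an index $\alpha\notin F$ and a vertex $x\notin V_{F\cup\{\alpha\}}$, let $S_\alpha(x,F)$ be the set of vertices of $V_\alpha$ that can be reached from $x$ by a rainbow path whose inner vertices, if any, lie in $V_F$. For $x\notin V_L$, define
\[
\Gamma(x,L)=\bigcup_{\alpha\in L}S_\alpha(x,L\setminus\{\alpha\}).
\]
Concatenating paths gives two facts.
\begin{itemize}
\item[(F1)] Let $Y,F,\{\alpha\}$ be disjoint, let $x$ lie in none of the corresponding parts, and let $x'\in\{x\}\cup\Gamma(x,Y)$. Then $S_\alpha(x',F)\subseteq S_\alpha(x,Y\cup F)$.
\item[(F2)] Let $p\ge2$, and let $\{\alpha_1\},\dots,\{\alpha_p\},F_1,\dots,F_p$ be disjoint. If $y_i\in V_{\alpha_i}$ and $y_{i+1}\in S_{\alpha_{i+1}}(y_i,F_i)$ for all $i$ modulo $p$, then the corresponding parts contain a rainbow cycle.
\end{itemize}

Throughout, $r$ is an integer larger than a suitable absolute constant, and
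\[
\ell=r^5,\qquad J=r^{17},\qquad T=r^{23},\qquad K=r^{98}.
\]
All implied constants are absolute. Random sets, indices and sequences are uniformly distributed, subject to the stated sizes and disjointness conditions.

\subsection{Growth of rainbow paths}

Our goal is the following lemma.

\begin{lemma}\label{lem:growth}
Let $A$ be a set of $K$ indices such that $V_A$ contains no rainbow cycle, and let $x\notin V_A$. For a random $T$-subset $L$ of $A$,
\[
\E\,|\Gamma(x,L)|\ge(1-O(1/r))\,T^2 .
\]
\end{lemma}

We first show that a set with few vertices in each part can be ordered so that reachability almost always points forward.

\begin{lemma}\label{lem:order}
Suppose that $|A|\ge K/2$, that $V_A$ contains no rainbow cycle, and that $t<T$. For $\alpha\in A$ let $W_\alpha\subseteq V_\alpha$ have at most $J$ vertices, and let $W=\bigcup_\alpha W_\alpha$. For $y\in W_\beta$ and $z\in W_\alpha$ with $\alpha\ne\beta$, write $y\Rightarrow z$ if
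\[
\Pr[z\in S_\alpha(y,F)]\ge1/r,\qquad\text{where $F$ is a random $t$-subset of $A\setminus\{\alpha,\beta\}$.}
\]
Then $W$ has a linear order in which, for every $y$, fewer than $r^{-28}|A|$ vertices $z$ satisfy both $z<y$ and $y\Rightarrow z$.
\end{lemma}

\begin{proof}
Call $z$ a successor of $y$ if $y\Rightarrow z$. It suffices to show that every nonempty $W'\subseteq W$ has a vertex with fewer than $r^{-28}|A|$ successors in $W'$. We can then put such a vertex of $W$ last and continue with the rest.

Suppose that some $W'$ has no such vertex. Let $\rho=r^{29}/|A|$, so that $\rho J\le1$. Independently for each $\alpha\in A$, pick at most one vertex of $W'\cap V_\alpha$, each with probability $\rho$. The expected number of picked vertices is at most $\rho J|A|=r^{46}$. Given that $y$ is picked, the probability that none of its successors is picked is at most $\exp(-\rho r^{-28}|A|)=e^{-r}$. Since $|W'|\ge r^{-28}|A|$, the probability that nothing is picked is also at most $e^{-r}$. As $1/2+r^{46}e^{-r}+e^{-r}<1$, there is an outcome in which between $1$ and $2r^{46}$ vertices are picked and each of them has a picked successor. This gives a cycle
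\[
y_1\Rightarrow y_2\Rightarrow\dots\Rightarrow y_p\Rightarrow y_1,\qquad 2\le p\le2r^{46},
\]
whose vertices lie in distinct parts $V_{\alpha_1},\dots,V_{\alpha_p}$.

We choose $t$-sets $F_1,\dots,F_p\subseteq A$ in turn. We require that $y_{i+1}\in S_{\alpha_{i+1}}(y_i,F_i)$, and that $F_i$ avoid $\alpha_1,\dots,\alpha_p$ and all earlier sets. A random $t$-subset of $A\setminus\{\alpha_i,\alpha_{i+1}\}$ meets the first requirement with probability at least $1/r$. There are at most $pT$ indices to avoid, so it violates the second with probability at most $pT^2/(|A|-2)=O(r^{-6})$. Hence a valid choice exists. By (F2), $V_A$ contains a rainbow cycle, a contradiction.
\end{proof}

For $x\notin V_A$, define
\[
\mu(x,A,t)=\E\,|S_\alpha(x,F)|,
\]
where $F$ is a random $t$-subset of $A$ and $\alpha$ is a random index in $A\setminus F$. This is nondecreasing in $t$. The next lemma says that $\ell$ further parts give almost $\ell$ further vertices.

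\begin{lemma}\label{lem:step}
Suppose that $|A|\ge K/2$, that $V_A$ contains no rainbow cycle, that $x\notin V_A$, and that $r^{22}\le t<T$. Then there are a set $A'\subseteq A$ with $|A\setminus A'|\le T$ and a vertex $x'\notin V_{A'}$ such that
\[
\mu(x,A,t+\ell)\ge\mu(x',A',t)+(1-O(1/r))\,\ell .
\]
\end{lemma}

\begin{proof}
We construct random objects $Y,F,\alpha,x',A'$ with the following properties.
\begin{enumerate}
\item[(i)] $Y,F,\{\alpha\}$ are uniformly random disjoint subsets of $A$, where $|F|=t$ and $|Y|$ is a fixed number at most $\ell$.
\item[(ii)] $x'\in\{x\}\cup\Gamma(x,Y)$, $A'\subseteq A\setminus Y$, and $|A\setminus A'|\le T$.
\item[(iii)] Given $x'$ and $A'$, the pair $(F,\alpha)$ is uniformly distributed within $A'$.
\end{enumerate}
Put $Z=S_\alpha(x,Y\cup F)\setminus S_\alpha(x',F)$. By (F1),
\[
\mu(x,A,t+\ell)\ge\E\,|S_\alpha(x,Y\cup F)|=\E\,\mu(x',A',t)+\E\,|Z|.
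\]
In some outcome $\mu(x',A',t)$ is at most its mean. So it suffices to achieve $\E|Z|\ge(1-O(1/r))\ell$.

A \emph{probe} is a pair $(F,\alpha)$, where $F$ is a sequence of $t$ distinct indices of $A$ and $\alpha\in A\setminus F$. Cut the first $J(\ell-1)\le r^{22}$ entries of $F$ into blocks $Y_1,\dots,Y_J$ of size $\ell-1$. For $j=1,\dots,J$ in turn, let $z_j$ be the first vertex of $S_\alpha(x,Y_j)$, in a fixed enumeration of all vertices, that is not among $z_1,\dots,z_{j-1}$. If there is no such vertex, $z_j$ is undefined. Let $\pi$ be the probability that $z_j$ is defined, for a random probe and a random $j\in[J]$.

\medskip\noindent\textbf{Case 1: $\pi\ge2r^{-6}$.}
Take two random probes $(F,\alpha)$ and $(F',\alpha')$ with no index in common, and independent random $j,j'\in[J]$. Let $z$ be the vertex $z_j$ of the first probe, and let $z'$ be the vertex $z_{j'}$ of the second. Let $Y$ consist of $\alpha'$ and the $j'$th block of $F'$, and let $A'=A\setminus(F'\cup\{\alpha'\})$. Put $x'=z'$ if $z'$ is defined, and $x'=x$ otherwise. Then (i)--(iii) hold.

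Let $\mathcal E$ be the event that both $z$ and $z'$ are defined. Two independent probes share an index with probability at most $T^2/|A|$, so $\Pr[\mathcal E]\ge\pi^2-T^2/|A|$. By (F2), we cannot have both $z\in S_\alpha(z',F)$ and $z'\in S_{\alpha'}(z,F')$. The experiment is symmetric in the two probes. Therefore, with probability at least $\Pr[\mathcal E]/2$, the event $\mathcal E$ occurs and $z\notin S_\alpha(z',F)$. In that case $z\in Z$.

The set $Z$ does not depend on $j$, and the defined vertices among $z_1,\dots,z_J$ are distinct. Hence $\Pr[z\in Z]\le\E|Z|/J$, and
\[
\E|Z|\ge\frac J2\Bigl(\pi^2-\frac{T^2}{|A|}\Bigr)\ge2\ell-1\ge\ell .
\]

\medskip\noindent\textbf{Case 2: $\pi<2r^{-6}$.}
Fix $j$ and the blocks $Y_1,\dots,Y_{j-1}$ so that the conditional probability that $z_j$ is defined is below $2r^{-6}$. Let $C$ be the union of these blocks. For $\alpha\in A\setminus C$, the vertices $z_1,\dots,z_{j-1}$ now depend only on $\alpha$; let $W_\alpha$ be the set of those that are defined. For $\alpha\in C$, let $W_\alpha=\emptyset$. Then $|W_\alpha|\le J$. For $\alpha\notin C$, the vertex $z_j$ is defined exactly when $S_\alpha(x,Y_j)\not\subseteq W_\alpha$. So for a random $(\ell-1)$-subset $Y$ of $A$ and a random $\alpha\in A\setminus Y$,
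\begin{equation}\label{eq:confined}
\Pr[S_\alpha(x,Y)\not\subseteq W_\alpha]\le2r^{-6}+\ell|C|/|A|\le3r^{-6}.
\end{equation}

Order $W=\bigcup_\alpha W_\alpha$ as in Lemma~\ref{lem:order}. Call a pair $(y,z)$ \emph{backward} if $z<y$ and $y\Rightarrow z$. Call an $\ell$-subset $H$ of $A$ \emph{good} if $\Gamma(x,H)\subseteq W$ and $V_H$ contains no backward pair. For a random $H$, the first condition fails with probability at most $3r^{-6}\ell=3/r$, by~\eqref{eq:confined}. There are at most $J|A|\cdot r^{-28}|A|$ backward pairs, and each lies in $V_H$ with probability at most $\ell^2/|A|^2$. So the second condition fails with probability at most $Jr^{-28}\ell^2=1/r$. Thus $H$ is good with probability at least $1-4/r$.

For an $(\ell-1)$-set $Y$, let $x_Y$ be the last vertex of $\Gamma(x,Y)\cap W$. For $\alpha\notin Y$, let
\[
D(Y,\alpha)=\{z\in S_\alpha(x,Y)\cap W : x_Y\not\Rightarrow z\}.
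\]
If $\Gamma(x,Y)\cap W$ is empty, put $x_Y=x$ and $D(Y,\alpha)=\emptyset$ instead. We claim that every good $H$ satisfies
\begin{equation}\label{eq:good}
\sum_{\alpha\in H}|D(H\setminus\{\alpha\},\alpha)|\ge(1-O(1/r))\,\ell^2 .
\end{equation}

Choose $\beta\in H$ for which $x_{H\setminus\{\beta\}}$ is earliest, and let $Q=\Gamma(x,H\setminus\{\beta\})\subseteq W$. For each ordering of $H\setminus\{\beta\}$, following out-neighbors from $x$ gives a path in $Q$ that visits the parts in that order. Every edge $(y,z)$ within $W$ satisfies $y\Rightarrow z$, and $V_H$ has no backward pair, so this path is increasing. Hence, if we list $Q$ in increasing order and record the part of each vertex, the resulting sequence contains every permutation of $H\setminus\{\beta\}$. By Theorem~\ref{thm:KK},
\[
|Q|\ge(\ell-1)^2-O(\ell^{9/5})=(1-O(1/r))\,\ell^2 .
\]
Now let $z\in Q\cap V_\alpha$. Then $z\in S_\alpha(x,H\setminus\{\alpha\})$ and $z\le x_{H\setminus\{\beta\}}\le x_{H\setminus\{\alpha\}}$. The last of these vertices is not in $V_\alpha$, so $z<x_{H\setminus\{\alpha\}}$. As there is no backward pair, $x_{H\setminus\{\alpha\}}\not\Rightarrow z$. Thus $z\in D(H\setminus\{\alpha\},\alpha)$, which proves~\eqref{eq:good}.

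Finally, choose $Y,F,\alpha$ as in (i) with $|Y|=\ell-1$, and put $x'=x_Y$ and $A'=A\setminus Y$. Then (i)--(iii) hold. The set $H=Y\cup\{\alpha\}$ is a random $\ell$-set and $\alpha$ is a random element of it. So~\eqref{eq:good} gives $\E|D(Y,\alpha)|\ge(1-O(1/r))\ell$.

Fix $Y$, $\alpha$ and $z\in D(Y,\alpha)$. The set $F$ is then distributed as in the definition of $x'\Rightarrow z$, conditioned on avoiding $Y$. That condition has probability at least $1-T\ell/(|A|-2)\ge1/2$. Since $x'\not\Rightarrow z$, we get $\Pr[z\in S_\alpha(x',F)]\le2/r$. If $z\notin S_\alpha(x',F)$, then $z\in Z$. Therefore
\[
\E|Z|\ge(1-2/r)\,\E|D(Y,\alpha)|\ge(1-O(1/r))\,\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Apply Lemma~\ref{lem:step} repeatedly, with $t=T-1-\ell,\ T-1-2\ell,\dots$, for as long as $t\ge r^{22}$. Each application starts from the vertex and index set produced by the previous one. At most $T^2\le K/2$ indices are discarded in total, so the hypotheses continue to hold. There are $\lfloor(T-1-r^{22})/\ell\rfloor=(1-O(1/r))T/\ell$ applications. Hence $\mu(x,A,T-1)\ge(1-O(1/r))T$. By symmetry, $\E|\Gamma(x,L)|=T\mu(x,A,T-1)$.
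\end{proof}

\subsection{Contracting a system}

Let $G$ be a $k$-system, let $L$ be a proper subset of $[k]$, and let $w\in V_L$. Define
\[
B(L,w)=\{x\notin V_L : w\in\Gamma(x,L)\}.
\]
The \emph{contraction} of $G$ at $(L,w)$ has, for each $i\notin L$, the part $(V_i\setminus B(L,w))\cup\{w_i\}$, where $w_i$ is a new vertex. To define the out-neighbor of a vertex $y$ in part $j$, take its out-neighbor in $V_j$ in $G$; if $y$ is new, take that of $w$. If this out-neighbor lies in $B(L,w)$, replace it by $w_j$. The result is a $(k-|L|)$-system.

\begin{lemma}\label{lem:lift}
A rainbow cycle in the contraction yields a rainbow cycle in $G$.
\end{lemma}

\begin{proof}
A cycle without new vertices is already a cycle of $G$. Otherwise, take a segment $w_i\to y_1\to\dots\to y_p\to w_j$ from a new vertex to the next new vertex on the cycle. We allow $p=0$, and $i=j$ if the cycle has only one new vertex. Then $G$ contains a path $w\to y_1\to\dots\to y_p\to x$ with $x\in B(L,w)\cap V_j$. The vertices $y_1,\dots,y_p,x$ lie in distinct parts outside $L$. Appending a rainbow path from $x$ to $w$ through $V_L$ gives a rainbow cycle.
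\end{proof}

\begin{lemma}\label{lem:main}
There is an absolute constant $c$ such that, for all sufficiently large $r$, every $k$-system with average part size
\begin{equation}\label{eq:small}
\bar d\le(1-c/r)\,k-rK
\end{equation}
has a rainbow cycle. If the system has $N$ vertices, the cycle can be found deterministically in time $K!\,2^K N^{O(1)}$.
\end{lemma}

\begin{proof}
Write the factor in Lemma~\ref{lem:growth} as $1-c_0/r$. Put $c=c_0+2$, and let $r>c$. We use induction on $k$. Since $\bar d\ge1$, inequality~\eqref{eq:small} implies $k>rK$. Put $\kappa=(1-c_0/r)(k-K)$. Then
\begin{equation}\label{eq:kappa}
\kappa\ge\Bigl(1-\frac{c_0+1}r\Bigr)k\ge\bar d .
\end{equation}

Let $A$ index the $K$ smallest parts. We may assume that $V_A$ contains no rainbow cycle. Let $b$ be the average size of the other $k-K$ parts. Summing Lemma~\ref{lem:growth} over all $x\notin V_A$, we find a $T$-set $L\subseteq A$ with
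\[
\sum_{w\in V_L}|B(L,w)|\ge\sum_{x\notin V_A}|\Gamma(x,L)|\ge T^2\kappa b .
\]
Let $a=|V_L|/T$. Some $w\in V_L$ has $|B(L,w)|\ge T\kappa b/a$. We claim that
\[
a+\kappa b/a\ge\bar d+\kappa .
\]
By the choice of $A$ we have $b\ge a$ and $b\ge\bar d$. If $a\ge\bar d$, the claim follows from $b\ge a$. If $a<\bar d$, then by~\eqref{eq:kappa},
\[
a+\kappa b/a-\bar d-\kappa\ge(\bar d-a)(\kappa/a-1)\ge0 .
\]

The number of vertices in the contraction at $(L,w)$ is therefore
\[
k\bar d-Ta-|B(L,w)|+(k-T)\le(k-T)\bar d-(T\kappa-k).
\]
By~\eqref{eq:kappa} and $T\ge r$, we have $T\kappa-k\ge(1-c/r)Tk$. So the contraction has average part size at most $\bar d-(1-c/r)T$, and it satisfies~\eqref{eq:small} with $k-T$ in place of $k$. By induction it has a rainbow cycle, and Lemma~\ref{lem:lift} gives one in the original system.

For the algorithm, follow each of the $O(K!)$ sequences of distinct indices of $A$ from every vertex. This finds a rainbow cycle in $V_A$ if there is one. It also determines all the sets $B(L,w)$, together with the paths needed in Lemma~\ref{lem:lift}. Among the at most $2^KN$ pairs $(L,w)$ with $L\subseteq A$ and $|L|=T$, contract at the one that leaves the fewest vertices, and recurse. There are fewer than $k$ rounds.
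\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
(a) We may assume that $k$ is large. Take $r=\lfloor k^{1/100}\rfloor$, so that $rK=r^{99}\le k^{0.99}$. By Lemma~\ref{lem:main}, a $k$-system without a rainbow cycle has $\bar d\ge k-O(k^{0.99})$, and hence at least $k^2-O(k^{1.99})$ vertices. If all parts have size at most $d$, then $k-O(k^{0.99})\le d$. This gives first $k=O(d)$ and then $k\le d+O(d^{0.99})$. The lower bound $R(d)\ge d$ is from~\cite{CGMMM}.

(b) For large $k$, take $r=\lfloor(\log k)^{1/200}\rfloor$ and $\varphi(k)=c/r+r^{99}/k$. Then $K\le\sqrt{\log k}$, so $K!\,2^K\le k$ and the algorithm of Lemma~\ref{lem:main} runs in polynomial time. For the finitely many remaining $k$, put $\varphi(k)=1$.
\end{proof}

\paragraph{Counting vertices cannot give $R(d)=d$.}
The conjecture would follow if every $k$-system without a rainbow cycle had more than $k(k-1)$ vertices. This is false for large $k$. Radomirovi\'c~\cite{Rad} constructed a sequence $\omega$ of length $k^2-7k/3+O(1)$ that contains all permutations of $[k]$. Append $1,2,\dots,k$ to $\omega$ and read the result cyclically. Let the positions be the vertices, with one part for each letter, and let each position point to the next occurrence of every other letter. This is a $k$-system with $k^2-4k/3+O(1)$ vertices.

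A rainbow cycle would have to wrap around the end of the sequence. The vertex $y$ reached by such a step is the first occurrence of its letter. From $y$ on, the cycle follows the leftmost embedding of a sequence of distinct letters, so all its vertices lie in $\omega$. Its closing edge then leads to a later occurrence of the letter of $y$, at the latest in the appended block. So the cycle does not close, and the system has no rainbow cycle.

\section{Finding Efficient Allocations with Few Unallocated Goods}\label{sec:nash}

Let $X^*$ maximize the Nash welfare. We use two known starting points. First, a partial EFX allocation with Nash welfare at least $\NW(X^*)/2.9$ can be computed in polynomial time, by applying the algorithm of Caragiannis, Gravin and Huang~\cite{CGH} to the approximation of Barman, Krishnamurthy and Vaish~\cite{BKV}. Second, Feldman, Mauras and Ponitka~\cite{FMP} proved that some partial $(1-\eps)$-EFX allocation has Nash welfare at least $\NW(X^*)/(2-\eps)$. As in~\cite{CGMMM,Siv}, we take these allocations as $X^0$. Theorem~\ref{thm:efx} then gives the following.

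\begin{corollary}\label{cor:nash}
Let $\eps\in(0,1/2]$ and $q=\lceil1/\eps\rceil-2$. A $(1-\eps)$-EFX allocation $X$ with
\[
|P|\le(1+o(1))\sqrt{n/\eps}\qquad\text{and}\qquad\NW(X)\ge\NW(X^*)/2.9
\]
can be found deterministically in time polynomial in the input size and $1/\eps$. Moreover, there exists one with $|P|\le\sqrt{qn}+O((qn)^{0.495})$ and $\NW(X)\ge\NW(X^*)/(2-\eps)$.
\end{corollary}

\section{Limitations of Utility-Preserving Approaches}\label{sec:limits}

We prove a stronger form of Theorem~\ref{thm:barrier}, in which every agent may lose a fixed fraction of her utility. Theorem~\ref{thm:barrier} is the case $\lambda=1$, $q=\lceil1/\eps\rceil-2$.

\begin{theorem}\label{thm:robust}
Let $\eps\in(0,1/2)$ and $\lambda\in(1/2,1]$, and let $q\ge1$ be an integer with $\lambda+\lambda/q>1/(1-\eps)$. For every $n$ there is an instance with $n$ agents and a partial EFX allocation $X^0$ with the following property. Every $(1-\eps)$-EFX allocation $X$ with $v_i(X_i)\ge\lambda v_i(X_i^0)$ for all $i$ leaves at least $\sqrt{qn}-2q$ goods unallocated.
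\end{theorem}

\begin{proof}
Let $b=\lfloor\sqrt{n/q}\rfloor-1$ and $k=qb\ge\sqrt{qn}-2q$. If $b\le0$ there is nothing to prove, so let $b\ge1$. Choose positive reals $\xi<\lambda$ and $\zeta<\lambda/q$ with $\xi+\zeta>1/(1-\eps)$.

The instance has a set $P^0$ of $k$ goods, split into groups $P_1,\dots,P_b$ of size $q$. For each $s\in\mathbb Z_{k+1}$ it has two further goods $a_s,h_s$, one \emph{leader} $s$, and $b$ \emph{followers} $(s,1),\dots,(s,b)$. This makes $(qb+1)(b+1)\le q(b+1)^2\le n$ agents. The remaining agents are \emph{idle followers} of leader $0$. Every follower has one more good associated with her, called her \emph{ticket}. The nonzero values are as follows.
\begin{itemize}
\item Leader $s$ values $a_s$ and $h_s$ at $1$ each, and the ticket of each of her followers at $5$.
\item Every follower values her own ticket at $1$.
\item Follower $(s,j)$ also values $a_{s+1}$ at $\xi$, and each good of $P_j$ at $\zeta$.
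\end{itemize}
In $X^0$, leader $s$ holds $\{a_s,h_s\}$ and every follower holds her ticket. The only bundles that are not singletons belong to leaders, and nobody envies them. So $X^0$ is EFX.

Let $X$ be as in the statement. Each idle follower must hold her ticket. Since $\xi<\lambda$ and $q\zeta<\lambda$, follower $(s,j)$ holds her ticket, or else she holds both $a_{s+1}$ and a good of $P^0$. Since $2\lambda>1$, leader $s$ holds both $a_s$ and $h_s$, or else she holds the ticket of one of her followers.

Suppose that a follower of leader $s$ does not hold her own ticket. Then she holds $a_{s+1}$ and a good of $P^0$. Leader $s+1$ must therefore hold a ticket of one of her followers, and that follower does not hold her own ticket. Continuing around $\mathbb Z_{k+1}$, we find $k+1$ followers who each hold a good of $P^0$. This is impossible. Hence every follower holds her ticket, and every leader $s$ holds $a_s$ and $h_s$ and has utility exactly $2$.

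It remains to show that no good $g\in P^0$ is allocated. If a follower of $s$ holds $g$, then leader $s$ values that bundle without $g$ at $5$, and $2<5(1-\eps)$. So no follower holds a good of $P^0$, and all followers have utility exactly $1$. If leader $s+1$ holds $g\in P_j$, then follower $(s,j)$ values that bundle without $h_{s+1}$ at no less than $\xi+\zeta>1/(1-\eps)$. This also violates $(1-\eps)$-EFX. Thus all $k$ goods of $P^0$ are unallocated.
\end{proof}

In particular, for fixed $\eps$ and any $\lambda\in(\frac1{2(1-\eps)},1]$, keeping a $\lambda$ fraction of every utility can force $\Omega(\sqrt n)$ unallocated goods. Theorem~\ref{thm:robust} is not a lower bound for unrestricted allocations, and it does not bear on the existence of complete EFX allocations. It shows that a proof of an $o(\sqrt n)$ bound must either choose its starting allocation carefully or let some agents lose a constant fraction of their utility. Whether such a bound holds for every fixed $\eps$ remains open.

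\end{document}
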